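\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}
\newcommand\qed{\nobreak\hfill$\square$\medbreak}
\newenvironment{proof}{\noindent\textsl{Proof.}\ }{\qed}

\newcommand\av[1]{\langle#1\rangle}
\newcommand\var{\operatorname{var}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}

\title{Eigenvalue bounds for graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $r\geq10$, then the least signless Laplacian eigenvalue of a $K_{r+1}$-free graph on $n$
vertices is at most $(1-2/r)n$, and that for large $n$ the Tur\'an graph maximizes it. For these $r$ this is
the bound conjectured by de Lima, Nikiforov and Oliveira. For regular graphs we obtain the bound $(1-2/r)n$
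for all $r\geq5$. The proofs apply a form of the ratio bound to an independent set determined by a random
maximum clique.
\end{abstract}

\section{Introduction}

Let $X$ be a simple graph on $n$ vertices, with adjacency matrix $A$ and diagonal matrix of degrees $D$. Its
\textsl{signless Laplacian} is $Q=D+A$, and we write $q(X)$ for the least eigenvalue of $Q$. Since
\[ g^TQg=\sum_{xy\in E(X)}(g_x+g_y)^2, \]
this eigenvalue is non-negative, and it measures how far $X$ is from being bipartite. If $X$ is $k$-regular and
$\tau$ is the least eigenvalue of $A$, then $q(X)=k+\tau$.

How large can $q(X)$ be if $X$ contains no $K_{r+1}$? For regular graphs the question goes back to
Brandt~\cite{Brandt}. The natural candidate is the Tur\'an graph $T_r(n)$, the complete $r$-partite graph with
parts as equal as possible; if $r$ divides $n$ then $q(T_r(n))=(1-2/r)n$. The pentagon shows that this is the
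wrong answer for $r=2$. De Lima, Nikiforov and Oliveira~\cite{LNO} conjectured that it is the right one for
$r\geq3$ and $n$ large. (They also expected $T_r(n)$ to be the only extremal graph. Oboudi~\cite{Oboudi} showed
that ties can occur, so what remains is the inequality $q(X)\leq q(T_r(n))$.)

We prove this inequality for each $r\geq10$ and all large $n$ (Theorem~\ref{thm:exact}). The main step is to
show that, for $r\geq10$ and every $n$,
\begin{equation}\label{main}
  q(X)\leq\Bigl(1-\frac2r\Bigr)n
\end{equation}
(Theorem~\ref{thm:main}). For regular graphs we prove \eqref{main} whenever $r\geq5$
(Theorem~\ref{thm:regular}). We do not settle the conjecture for $3\leq r\leq9$, nor \eqref{main} for regular
graphs when $r$ is $3$ or $4$.

Our starting point is the method by which Godsil and Newman~\cite{GN} extended the Delsarte--Hoffman ratio bound
to irregular graphs. They choose a diagonal matrix $T$ with $T+A$ positive semidefinite, and evaluate its
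quadratic form at the characteristic vector of an independent set, shifted by a constant. The choice suited to
our problem is $T=D-q(X)I$. The independent set will consist of the vertices that can replace one given vertex
in a maximum clique. The resulting bound just fails to give \eqref{main}. It is nearly tight only if the
vertices outside the set have few non-neighbours in it, and we show that for a random maximum clique some of
them must have many. Adding a suitable term to the test vector turns this into the improvement we need.

We finish by studying equality and near-equality in \eqref{main}, and using this to find the exact maximum.

\section{General Framework}\label{sec:framework}

We say that $x$ \textsl{misses} $y$ if $x$ is not adjacent to $y$. In particular each vertex misses itself. The
matrix of this relation is $M=J-A$. For a function $f$ on the vertices we write
\[ \av{f}=\frac1n\sum_xf_x,\qquad \var f=\av{f^2}-\av{f}^2 . \]
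The characteristic vector of a set $S$ is $\one_S$, and $c_+$ denotes $\max(c,0)$.

\subsection{The Quadratic Form}

Suppose that $q(X)\geq(1-\theta)n$, and let $T=D-(1-\theta)nI$. Then $T+A\succeq0$, and in particular the
diagonal of $T$ is non-negative. We have
\[ T+A=\theta nI+J-\bigl((nI-D)+M\bigr), \]
where $nI-D$ is the diagonal matrix of row sums of $M$. This proves the following.

\begin{lemma}\label{lem:form}
If $q(X)\geq(1-\theta)n$, then each vertex misses at most $\theta n$ vertices, and for every function $g$,
\[ \frac1{2n^2}\sum_{x,y}M_{xy}(g_x+g_y)^2\leq\theta\av{g^2}+\av{g}^2. \]
\end{lemma}

We also need the theorem of Motzkin and Straus~\cite{MS}: if $X$ is $K_{r+1}$-free and $f\geq0$, then
\begin{equation}\label{MS}
  \frac1{n^2}f^TMf\geq\frac1r\av{f}^2 .
\end{equation}

Let $S$ be a non-empty independent set. For $x\notin S$ let $\eta_x$ be the proportion of the vertices of $S$
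that $x$ misses, and put $\eta_x=0$ for $x\in S$. We attach to $S$ the parameters
\[ p=\frac{|S|}{n},\qquad h=\av{\eta}. \]
On average, a vertex of $S$ misses $(p+h)n$ vertices.

\subsection{Maximum Cliques}

Let $X$ have clique number $\omega\geq2$. Choose a clique $K$ of size $\omega$ uniformly at random, and then a
vertex $a$ of $K$ uniformly at random. Let $R=K\setminus\{a\}$, and let $S$ be the set of common neighbours of
$R$. As $K$ is a maximum clique, $S$ is independent, and it consists of the vertices that miss $a$ and no other
vertex of $K$. Given $R$, the vertex $a$ is uniformly distributed on $S$.

Let $W$ be the set of vertices that miss exactly one vertex of $R$, and define
\[ v=\av{\eta\one_W},\qquad w=\av{\eta^2\one_W},\qquad u=h-v. \]

Our first inequality is an averaged form of a count due to Fajtlowicz~\cite{Faj}. Averaging of this kind is used
by Molloy and Reed~\cite[Chapter~21]{MR}.

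\begin{lemma}\label{lem:cover}
$\E\bigl(2p+v+\tfrac23u\bigr)\geq2/\omega$.
\end{lemma}

\begin{proof}
Let $x$ be a uniformly random vertex, independent of $K$ and $a$, and let $\pi_j$ be the probability that it
misses exactly $j$ vertices of $K$. Then $\pi_0=0$. Now $\E p$, $\E v$ and $\E u$ are the probabilities that $x$
misses $a$ together with, respectively, no vertex, exactly one vertex, and at least two vertices of $R$. Hence
\[ \E p=\frac{\pi_1}{\omega},\qquad \E v=\frac{2\pi_2}{\omega},\qquad
   \E u=\sum_{j\geq3}\frac{j\pi_j}{\omega}, \]
and the result follows from $\sum_j\pi_j=1$.
\end{proof}

The second inequality says that, in a suitable average, a vertex of $W$ that misses $a$ misses at least half of
$S$. It is a statement about the neighbourhoods of the ends of a random edge in a triangle-free graph; related
counts are used to find large cuts in~\cite{EFPS,NS}.

\begin{lemma}\label{lem:half}
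$\E\bigl(p(v-2w)\bigr)\leq0$.
\end{lemma}

\begin{proof}
Each clique $R$ of size $\omega-1$ occurs with probability proportional to $|S|$. So we must show that
\begin{equation}\label{half}
  \sum_R\sum_{x\in W}|S|^2\eta_x(1-\eta_x)\leq\sum_R\sum_{x\in W}|S|^2\eta_x^2 .
\end{equation}
For $x\in W$, let $b$ be the vertex of $R$ that $x$ misses. We group the terms according to the clique
$R\setminus\{b\}$, and prove \eqref{half} for each group.

Fix a clique of size $\omega-2$, and let $U$ be the graph induced by its common neighbours. It has no
triangles. For vertices $b,x$ of $U$ let $N_{bx}$ be the set of vertices of $U$ adjacent to $b$ and not to $x$.
The terms of our group are indexed by the ordered pairs $(b,x)$ in $U$ such that $x$ misses $b$. (Pairs with
$b$ isolated in $U$ contribute nothing.) For such a pair $S$ is the neighbourhood of $b$ in $U$, and
$|S|\eta_x=|N_{bx}|$. Thus the right side is $\sum|N_{bx}|^2$.

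The left side counts the quadruples $(c,b,y,x)$ in $U$ such that $c\sim b\sim y\sim x$ and $x$ misses both $b$
and $c$. Since $U$ has no triangles, $y$ misses $c$. Hence $b\in N_{cx}$ and $y\in N_{xc}$. Summing over the
ordered pairs $(c,x)$ that miss each other, we find that the left side is at most
\[ \sum|N_{cx}||N_{xc}|\leq\frac12\sum\bigl(|N_{cx}|^2+|N_{xc}|^2\bigr)=\sum|N_{cx}|^2 . \]
\end{proof}

\section{Bounds}\label{sec:bounds}

Suppose that $q(X)=(1-\theta)n$. For an independent set $S$, put
\[ \Delta=2p+h-\theta. \]
If we always had $\Delta\leq0$, then Lemma~\ref{lem:cover} would give $\theta\geq2/\omega$. Instead we will
bound $\Delta$ by $u/3$ plus a multiple of $p(v-2w)$, which by Lemma~\ref{lem:half} is just as good.

\subsection{Arbitrary Graphs}\label{sec:arbitrary}

In this subsection $X$ is $K_{r+1}$-free, and
\begin{equation}\label{hyp}
  r\geq10,\qquad 0\leq\theta\leq\frac2r,\qquad 0\leq\eps\leq\frac15,\qquad q(X)\geq(1-\theta-\eps)n .
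\end{equation}
We keep the definition $\Delta=2p+h-\theta$. Constants implied by $O(\eps)$ are absolute. We need $\eps>0$ only
for Theorem~\ref{thm:stable}. Note that $q(X)>0$, so that $\omega\geq2$, and that Lemma~\ref{lem:form} gives
\begin{equation}\label{deg}
  p+h\leq\theta+\eps .
\end{equation}

Let $S$ be any non-empty independent set, let $0\leq\beta\leq6$, and put $\kappa=1+(\beta-1)h$. Our test vector
is
\[ g=\frac1p\one_S+\beta\eta-\kappa\one . \]
When $\beta=0$ this is a shifted characteristic vector, as in~\cite{GN}. Define
\[ \phi=(\kappa-\beta\eta)_+,\qquad \psi=(\beta\eta-\kappa)_+,\qquad \rho=1-2\kappa p. \]

\begin{lemma}\label{lem:ratio}
Under \eqref{hyp},
\[ \rho\Delta\leq p\bigl(2h-h^2-2\beta\var\eta+\theta(\var\phi+\var\psi)\bigr)+O(\eps). \]
\end{lemma}

\begin{proof}
Outside $S$ we have $g=\psi-\phi$, while on $S$ we have $\phi=\kappa$ and $\psi=0$. Consider
\[ F_{xy}=(g_x+g_y)^2-4\phi_x\phi_y-4\psi_x\psi_y . \]
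If $x,y\notin S$ then the subtracted terms add up to $4(g_xg_y)_+$, so $F_{xy}\geq0$. If $x,y\in S$ then
$F_{xy}=4\rho/p^2$. If $x\notin S$ and $y\in S$ then $g_x+g_y=1/p+\beta\eta_x-2\kappa$, and since
$(\beta\eta_x-2\kappa)^2\geq4\kappa\phi_x$,
\[ F_{xy}\geq\frac1{p^2}+\frac2p(\beta\eta_x-2\kappa). \]
Sum these over the pairs that miss each other, and apply \eqref{MS} to $\phi$ and $\psi$. As $2/r\geq\theta$,
we get
\[ \frac1{2n^2}\sum_{x,y}M_{xy}(g_x+g_y)^2\geq
   \theta\bigl(\av\phi^2+\av\psi^2\bigr)+2\rho+\frac hp+2\beta\av{\eta^2}-4\kappa h . \]
On the other hand $\av g=h$ and $\av{g^2}=\av{\phi^2}+\av{\psi^2}+\rho/p$. We apply Lemma~\ref{lem:form} with
$\theta+\eps$ in place of $\theta$, and use $h/p-4\kappa h=\rho h/p-2\kappa h$. The result is
\[ \frac{\rho\Delta}p\leq\theta(\var\phi+\var\psi)+h^2+2\kappa h-2\beta\av{\eta^2}+\eps\av{g^2}. \]
Substitute for $\kappa$ and multiply by $p$, noting that $p\av{g^2}$ is bounded.
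\end{proof}

We use this twice, first with $\beta=0$ and then with $\beta=6$. All decimals below are exact.

\begin{corollary}\label{cor:ratio}
Under \eqref{hyp}, for each non-empty independent set there is a number $C\leq3.58$ such that
$Cp\leq0.33+O(\eps)$ and
\[ \Delta\leq p\bigl(Ch-7.2\av{\eta^2}\bigr)+O(\eps). \]
\end{corollary}

\begin{proof}
Put $\xi=\frac15-h$, so that $-\eps\leq\xi\leq\frac15$. We first show that
\begin{equation}\label{crude}
  \Delta\leq1.4h\xi+O(\eps).
\end{equation}
We may assume that $\Delta>0$. Lemma~\ref{lem:ratio} with $\beta=0$ gives $\Delta\leq2p(h+\Delta)+O(\eps)$. By
\eqref{deg}, both $p$ and $h+\Delta=2(p+h)-\theta$ are at most $\frac15+O(\eps)$, so $\Delta\leq0.08+O(\eps)$.
Since $2p=\theta-h+\Delta$, we now have
\[ \Delta\leq h(\theta-h)+\Delta(\theta+\Delta)+O(\eps)\leq h\xi+0.28\Delta+O(\eps), \]
and \eqref{crude} follows.

Now take $\beta=6$, so that $\kappa=1+5h=2-5\xi$. As $\phi\psi=0$ and $\psi-\phi=6\eta-\kappa$,
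\[ \var\phi+\var\psi=36\var\eta-2\av\phi\av\psi,\qquad \av\phi=\av\psi+1-h . \]
Also $\psi\geq\eta(6\eta-\kappa)$, because $0\leq\eta\leq1$. Therefore
\[ \av\phi\av\psi\geq\av\psi-\frac{h^2}4\geq6\av{\eta^2}-h-5.25h^2 . \]
We replace $\theta$ by $\frac15$ on the right side of Lemma~\ref{lem:ratio} and insert these estimates,
obtaining
\[ \Delta\leq p\bigl(2\kappa\Delta+2.4h+5.9h^2-7.2\av{\eta^2}\bigr)+O(\eps). \]
Here $2.4+5.9h=3.58-5.9\xi$, and $2\kappa\Delta\leq h(5.6\xi-14\xi^2)+O(\eps)$ by \eqref{crude}. As
$\xi\geq-\eps$, the required inequality holds with $C=3.58-14\xi^2$.

Finally, $h\xi\leq0.01$, so \eqref{crude} gives $2p\leq\xi+0.014+O(\eps)$. For $|\xi|\leq\frac15$ we have $C>0$,
and $(\xi+0.014)(3.58-14\xi^2)$ is increasing. Its value at $\frac15$ is $0.214\cdot3.02<0.66$.
\end{proof}

We apply this to the random independent set of Section~\ref{sec:framework}. Define
\[ Z=\theta-\bigl(2p+v+\tfrac23u\bigr)+3.6\,p(v-2w). \]
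The first two terms add up to $u/3-\Delta$. Since $h=v+u$ and $\av{\eta^2}\geq w$, Corollary~\ref{cor:ratio}
bounds $Z$ from below. Lemmas~\ref{lem:cover} and~\ref{lem:half} bound its mean from above, and we arrive at the
following.

\begin{corollary}\label{cor:Z}
Under \eqref{hyp},
\[ Z\geq\frac{pv}{50}+\frac u{300}-O(\eps),\qquad\quad \E Z\leq\theta-\frac2\omega . \]
\end{corollary}

If $q(X)>(1-2/r)n$, then we may take $\theta=1-q(X)/n<2/r$ and $\eps=0$. This makes $Z$ non-negative with
negative mean, which is impossible. We have proved our main bound.

\begin{theorem}\label{thm:main}
If $r\geq10$ and $X$ is a $K_{r+1}$-free graph on $n$ vertices, then
\[ q(X)\leq\Bigl(1-\frac2r\Bigr)n . \]
\end{theorem}

\subsection{Regular Graphs}

For a regular graph we know every degree, and this lets us reach smaller values of $r$.

\begin{theorem}\label{thm:regular}
Let $r\geq5$, and let $X$ be a $k$-regular $K_{r+1}$-free graph on $n$ vertices with least eigenvalue $\tau$.
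Then
\[ k+\tau\leq\Bigl(1-\frac2r\Bigr)n . \]
\end{theorem}

\begin{proof}
Put $\ell=-\tau/n$ and $s=1-(k-\tau)/n$. Each vertex misses $(s+\ell)n$ vertices, and $k+\tau=(1-\theta)n$ with
$\theta=s+2\ell$. Suppose that $\theta<2/r$. By \eqref{MS} we have $s+\ell\geq1/r$, so $0<s<2/r$. Since $\one$
is an eigenvector of $A$, every function $f$ satisfies
\begin{equation}\label{reg}
  \frac1{n^2}f^TAf+\ell\av{f^2}\geq(1-s)\av f^2 .
\end{equation}

Assume first that $s\geq\frac14$, so that $r\in\{5,6,7\}$. By \eqref{reg}, a set of $cn>0$ vertices induces a
graph with average degree at least $((1-s)c-\ell)n$. Define $c_0=1$ and $c_{j+1}=(1-s)c_j-\ell$. If $c_r>0$ then
all earlier terms are positive, and by induction there is a clique of size $r$ with at least $c_rn$ common
neighbours. Hence $c_r\leq0$, that is,
\[ (1-s)^r\leq\frac{\ell}{s+\ell}=\frac{\theta-s}{\theta+s}<\frac{2-rs}{2+rs}. \]
However $(1-s)^r(2+rs)/(2-rs)$ is increasing for $4/r^2<s<2/r$, as its logarithmic derivative shows. At
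$s=\frac14$ it equals $(\frac34)^r(8+r)/(8-r)$, which exceeds $1$ for $r=5,6,7$. This is a contradiction.

So $s<\frac14$. Let $S$ be the random independent set of Section~\ref{sec:framework}. Now $p+h=s+\ell$, so
$\Delta=p-\ell$. Taking $f=\one_S$ in \eqref{reg} gives the ratio bound $p\leq\ell/(1-s)$. It implies that
\[ p\leq\tfrac15,\qquad p\leq\tfrac43\ell,\qquad s(1-p)\leq h=v+u, \]
and consequently
\begin{equation}\label{ps}
  ps\leq p\bigl(1+\tfrac53\ell\bigr)v+\tfrac14u .
\end{equation}
Next take $f=\one_S/p+4\eta\one_W$ in \eqref{reg}, and apply \eqref{MS} to $\eta\one_W$. This gives
\[ 8(v-w)+16\Bigl(1-\frac1r\Bigr)v^2+\frac\ell p+16\ell w\geq(1-s)(1+4v)^2 . \]
With $\mu=4-8\ell>0$, it rearranges to
\[ \Delta\leq p\bigl(s+8sv+16(s-\tfrac1r)v^2-2\mu w\bigr). \]
Using \eqref{ps} and $v\leq s+\ell$, we obtain $\Delta\leq\mu p(v-2w)+\frac14u$, provided that
\[ 1+\tfrac{29}3\ell+8s+16(s-\tfrac1r)_+(s+\ell)\leq4 . \]
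To check this, replace $\ell$ by its upper bound $1/r-s/2$. The left side then increases with $s$, and at
$s=\frac14$ it is
\[ 3+\tfrac{29}3\bigl(\tfrac1r-\tfrac18\bigr)+16\bigl(\tfrac14-\tfrac1r\bigr)\bigl(\tfrac1r+\tfrac18\bigr). \]
This decreases with $r$ for $r\geq5$, and equals $3.985$ at $r=5$.

Thus $2p+v+\frac23u\leq\theta+\mu p(v-2w)$. Lemmas~\ref{lem:cover} and~\ref{lem:half} now give
$\theta\geq2/\omega\geq2/r$, a contradiction.
\end{proof}

\section{Equality}\label{sec:equality}

Consider a complete multipartite graph with parts of sizes $n_1,\ldots,n_r$. The matrix $Q-J$ is block
diagonal, with blocks $(n-n_i)I-J$. Each block has $n-2n_i$ as a simple eigenvalue, and its other eigenvalues
equal $n-n_i$. As $J\succeq0$, it follows that
\begin{equation}\label{turan}
  q(T_r(n))\geq n-2\lceil n/r\rceil .
\end{equation}
Equality holds if there are two largest parts, since the difference of their characteristic vectors is then an
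eigenvector.

Now suppose that Theorem~\ref{thm:main} is tight, and apply Corollary~\ref{cor:Z} with $\theta=2/r$ and
$\eps=0$. Then $\omega=r$, and for every choice of $K$ and $a$ we have $Z=v=u=0$. Hence $h=w=0$ and $p=1/r$.
For fixed $K$, the $r$ choices of $a$ give disjoint independent sets. Each has size $n/r$ and is joined to every
vertex outside it. This yields the following.

\begin{theorem}\label{thm:equality}
Equality holds in Theorem~\ref{thm:main} if and only if $r$ divides $n$ and $X$ is $T_r(n)$.
\end{theorem}

The approximate version needs one more step, because the term $pv$ in Corollary~\ref{cor:Z} says little when
$p$ is small. We use the graph removal lemma (see~\cite{CF}): for fixed $r$, a graph with $o(n^r)$ copies of
$K_r$ can be made $K_r$-free by deleting $o(n^2)$ edges.

\begin{theorem}\label{thm:stable}
Fix $r\geq10$, and let $X$ run through a sequence of $K_{r+1}$-free graphs with $n\to\infty$ and
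$q(X)\geq(1-2/r-o(1))n$. Then $X$ can be turned into $T_r(n)$ by adding and deleting $o(n^2)$ edges.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:Z} with $\theta=2/r$ and $\eps=o(1)$. It shows that $\omega=r$ for large $n$, and that
$Z$, $pv$ and $u$ tend to $0$ in probability.

We claim that there is a $c>0$ such that $X$ has at least $cn^r$ copies of $K_r$ for all large $n$. Otherwise,
along a subsequence, we can make $X$ free of $K_r$ by deleting $\delta n^2$ edges, where $\delta\to0$. Discard
the vertices that lose more than $\sqrt\delta\,n$ edges; there are at most $2\sqrt\delta\,n$ of them. The
signless Laplacian of the remaining graph $X'$ differs from a principal submatrix of $Q$ by a non-negative
symmetric matrix with row sums $o(n)$. So $q(X')\geq q(X)-o(n)$. The previous paragraph then applies to $X'$ and
shows that it contains $K_r$, a contradiction.

There are at most $n^{r-1}$ choices for $R$, each occurring with probability at most $|S|/(cn^r)$. So for every
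$\delta>0$, the probability that $p\leq\delta$ is at most $\delta/c$. It follows that $v$, and with it $w$,
tends to $0$ in probability. From the definition of $Z$ we see that $p$ tends to $1/r$ in probability. Hence
there is a clique $K$ such that all $r$ choices of $a$ give $p=1/r+o(1)$ and $h=o(1)$. The corresponding
independent sets are disjoint, they cover all but $o(n)$ vertices, and only $o(n^2)$ edges between them are
absent.
\end{proof}

\section{Comparing Bounds}

For $r\geq3$, de Lima, Nikiforov and Oliveira~\cite{LNO} proved that a $K_{r+1}$-free graph has
$q(X)<(1-3/(3r-1))n$. For $r=10$ this is about $0.897n$, where Theorem~\ref{thm:main} gives the sharp value
$0.8n$.

Other bounds come from cuts. If $X$ can be made bipartite by deleting $b$ edges, then a $\pm1$ test vector gives
$q(X)\leq4b/n$. Sudakov~\cite{Sud} conjectured that $T_r(n)$ needs the most deletions among $K_{r+1}$-free
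graphs, which would imply \eqref{main} for even $r$. His theorem for $r=3$ gives $q(X)\leq4n/9$. For $r=5$, the
work of Hu, Lidick\'y, Martins, Norin and Volec~\cite{HLMNV} gives $q(X)\leq0.64n$, and
Theorem~\ref{thm:regular} reduces this to $0.6n$ for regular graphs.

One can also use partitions into $r$ parts. Suppose that $X$ can be made $r$-partite by deleting at most
\[ c\Bigl(\frac{r-1}{2r}n^2-|E(X)|\Bigr) \]
edges. If $c\leq1-2/r$, then mapping the parts to the vertices of a regular simplex gives \eqref{main}.
F\"uredi~\cite{Fur} showed that $c=1$ is always admissible, and any admissible constant below $1$ would give
\eqref{main} for large $r$. To reach $r=10$ in this way requires $c=4/5$, which is the optimal value
conjectured in~\cite{HLMNV}. Our proofs use no result of this kind.

Small values of $r$ behave differently. For $r=2$ the bound \eqref{main} is false; see~\cite{Brandt,BCLNV} for
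what is known. For $r=3$, the Paley graph on $17$ vertices is $K_4$-free and has
$q=(15-\sqrt{17})/2\approx5.44$. This is close to $17/3$, and it exceeds $q(T_3(17))=5$.

\section{Tur\'an Graphs}

It remains to account for the rounding when $r$ does not divide $n$. Write $n=rm+t$ with $0\leq t<r$ and
$m\geq1$. By Section~\ref{sec:equality}, $q(T_r(n))$ is $n-2m$ if $t=0$, and $n-2m-2$ if $t\geq2$.

Suppose $t=1$, and let $c$ be the positive root of
\[ m+1-c(r-1)m=\frac{2c}{1+c}. \]
Let $g^*$ be the vector equal to $1$ on the large part and to $-c$ elsewhere. A direct calculation shows that it
is an eigenvector of $Q$, with eigenvalue $n-2m-2/(1+c)$. Now $Q\succeq Q-J$, and $Q-J$ has only one eigenvalue
below $n-2m$. So this eigenvalue is $q(T_r(n))$. It is greater than $n-2m-2$, and $c\to1/(r-1)$ as
$n\to\infty$.

We combine Theorem~\ref{thm:stable} with the stability method of Simonovits~\cite{Sim}.

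\begin{theorem}\label{thm:exact}
For each $r\geq10$ and all sufficiently large $n$, every $K_{r+1}$-free graph $X$ on $n$ vertices satisfies
\[ q(X)\leq q(T_r(n)). \]
If $n$ is congruent to $0$ or $1$ modulo $r$, then equality holds only for $T_r(n)$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:equality} we may assume that $t\geq1$. Let $X$ run through any sequence
of $K_{r+1}$-free graphs with $n\to\infty$ and $q(X)\geq q(T_r(n))$. By \eqref{turan},
\begin{equation}\label{gap}
  n-q(X)\leq2m+2 .
\end{equation}
Choose a partition $V_1,\ldots,V_r$ of the vertices with the fewest edges inside parts. Let $e_i$ be the number
of edges inside $V_i$. Let $f$ be the number of unordered non-adjacent pairs with ends in different parts, and
let $f_i$ be the number of these that meet $V_i$. By Theorem~\ref{thm:stable} we have $\sum e_i=o(n^2)$ and
$|E(X)|=(1-1/r+o(1))n^2/2$. Hence each part has size $(1+o(1))m$, and $f=o(n^2)$.

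It follows that subsets of size $\Omega(n)$ in distinct parts always have a transversal that is a clique. As $X$
is $K_{r+1}$-free, each vertex therefore has $o(n)$ neighbours in some part. By the choice of the partition,
this is true of its own part. Similarly, the ends of an edge in $V_i$ have $o(n)$ common neighbours in some
other part. Thus
\begin{equation}\label{fi}
  f_i\geq(1-o(1))m\quad\text{if }e_i>0 .
\end{equation}
Moreover, each edge in $V_i$ has an end that misses at least $m/3$ vertices outside $V_i$. There are at most
$3f_i/m$ such ends, each lying in $o(n)$ edges of $V_i$. These estimates are uniform, and so
\begin{equation}\label{inside}
  \sum_ie_i\leq o(1)\,f .
\end{equation}

Suppose that $|V_i|=s=m+d$ with $d\geq1$. Put $p=s/n$ and $g=\one_{V_i}-p\one$. Lemma~\ref{lem:form}, with
$\theta=1-q(X)/n$, gives
\begin{align*}
 (n-q(X))\,s(1-p)\geq{}&2(1-p)^2s^2+2p^2\sum_{j\neq i}|V_j|^2\\
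 &+(1-2p)^2f_i+4p^2(f-f_i)-4\sum_je_j .
\end{align*}
We have $p=1/r+o(1)$ and $\sum_{j\neq i}|V_j|^2\geq(n-s)^2/(r-1)$. Together with \eqref{inside}, this shows that
\[ n-q(X)\geq\frac{2r}{r-1}\cdot\frac{s(n-s)}n+\Bigl(\frac{(r-2)^2}{r(r-1)}-o(1)\Bigr)\frac{f_i}m . \]
As $d=o(n)$, the first term on the right equals
\[ 2m+\frac{2t}r+\Bigl(\frac{2(r-2)}{r-1}-o(1)\Bigr)\Bigl(d-\frac tr\Bigr). \]
Since $r\geq10$, we conclude that
\[ n-q(X)\geq2m+\Bigl(\frac{16}9-o(1)\Bigr)d+\Bigl(\frac{32}{45}-o(1)\Bigr)\frac{f_i}m . \]
Comparing this with \eqref{gap} and \eqref{fi}, we see that $d=1$ and $e_i=0$ when $n$ is large. So no part has
more than $m+1$ vertices, and the parts of size $m+1$ are independent.

If two parts $V_i$ and $V_j$ have size $m+1$, then the vector $\one_{V_i}-\one_{V_j}$ shows that
$q(X)\leq n-2m-2$. This is at most $q(T_r(n))$, and strictly less if $t=1$.

Otherwise $t=1$, and the parts have the same sizes as those of $T_r(n)$. Place $T_r(n)$ and the vector $g^*$ on
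this partition. For large $n$, each edge inside a part contributes at most $4$ to the quadratic form of $Q$ at
$g^*$. Each edge between parts contributes $(1-c)^2$ or $4c^2$, and both are bounded away from zero. By
\eqref{inside}, the form is smaller for $X$ than for $T_r(n)$ unless $f=0$. Hence either $q(X)<q(T_r(n))$, or
$f=\sum e_i=0$ and $X$ is $T_r(n)$.
\end{proof}

\end{document}
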